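# Parabolic character sheaves and the Mackey formula

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field of any characteristic, $\hat G$ is a reductive group over $\mathbf k$ with identity component $G$, and $G^1$ is a connected component of $\hat G$. In [L1], Lusztig considers the variety $Z_J$ of pairs $(P,gU_P)$, where $P$ is a parabolic of $G$ of a given type $J$, $U_P$ is its unipotent radical, and $g\in G^1$.

He defines parabolic character sheaves on $Z_J$ in two ways. The *global* definition takes the constituents of complexes induced from tame local systems on strata of $Z_\emptyset$. The *local* definition cuts $Z_J$ into finitely many pieces, each modelled on a component $C$ of a reductive subgroup of $\hat G$, and takes the intermediate extensions of the character sheaves of the various $C$. His main theorem [L1, 4.12, 4.13, 4.16] says that

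(a) *the two definitions agree, and the restriction of a parabolic character sheaf to any piece is built from character sheaves of the corresponding $C$.*

We give a short proof of (a) in the full generality of [L1]. The stability theorem [L1, 6.7(b), 6.8] is obtained on the way, and the basis theorem [L1, 0.1(a)] follows.

**0.2.** For $K\subset J$ there is a correspondence between $Z_K$ and $Z_J$, giving functors $f^K_J$ and $e^J_K$ in the two directions. The pieces are defined recursively: a piece of $Z_J$ has a map $\vartheta$ onto a piece of some $Z_K$. The point of the proof is that $\vartheta$ is the correspondence itself, restricted over the latter piece. If $j,j_1$ are the inclusions of the two pieces, this gives
$$j_1^*\,e^J_K=\vartheta_!\,j^*,\qquad f^K_J\,j_{1!}=j_!\,\vartheta^*,$$
and $\vartheta_!$ loses nothing on equivariant complexes. So (a) reduces to the fact that $e$ and $f$ respect the global definition. For $f$ this is transitivity. For $e$ it is a Mackey formula, whose proof is one cartesian square.

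Section 1 contains the global definition, Section 2 the Mackey formula, and Section 3 the local definition. We prove (a) in Section 4 and deduce the basis theorem in Section 5.

**0.3.** The proof in [L1, §4] follows individual local systems through the recursion. It uses Bédard's combinatorics, Bott–Samelson varieties, and an induction on length with a case analysis in rank one. The functors $e,f$ enter only afterwards, and are treated with the help of the Springer sheaf. Other proofs of (a), by Springer [S] and He [H1], are also inductions based on Bédard's result (see [H2, 0.2]). Reduction to elements of minimal length was applied to the pieces in [H3], and related methods underlie the analogues for loop groups in [LNY], [HHZ]. Closest to this paper is He's extension of (a) to certain spherical varieties [H2]. Its essential tool is a characterization of character sheaves by the Harish-Chandra functor, which goes back to Ginzburg [G] and Mirković–Vilonen [MV].

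The proof below needs none of these tools. It uses base change, elementary facts about pairs of parabolics, and one application of the decomposition theorem.

Several ingredients are known. The functors $e,f$ and Corollary 2.2 are from [L1, §6], and a Mackey formula for them is in [L2, §37]. The use of $f$ to pass from one piece to another appears in [L2, 36.6]. Lemma 3.2 condenses [L1, 3.6–3.12], and Section 5 follows [L1, §7]. Working with monodromic complexes is the point of view of [G], [MV]. Whatever we need from these sources is proved here. What we believe to be new is the computation of the restriction to a piece by $e^J_K$, and the resulting deduction of (a) from the Mackey formula.

## Contents

1. Monodromic complexes and the global definition.
2. A Mackey formula.
3. The pieces and the local definition.
4. Comparison of the two definitions.
5. Characteristic functions.

## 1. Monodromic complexes and the global definition

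**1.1.** Complexes are bounded constructible complexes of $\bar{\mathbf Q}_l$-sheaves, with $l$ invertible in $\mathbf k$. Tate twists are ignored. A *constituent* of $N$ is a composition factor $A$ of some ${}^pH^i(N)$; we write $A\dashv N$. For a class $\mathcal C$ of simple perverse sheaves, let $\langle\mathcal C\rangle$ be the category of complexes with all constituents in $\mathcal C$. It is the triangulated category generated by $\mathcal C$, and it is closed under direct summands. We say that $N$ is *filtered by* a family of complexes if it is an iterated extension of shifts of members of the family.

If a connected group $H$ acts on $Y$, a complex on $Y$ is *equivariant* if its inverse images under the action and the projection $H\times Y\to Y$ are isomorphic. This property passes to cohomology sheaves and to constituents. It is preserved by $\varphi^*$ and $\varphi_!$ for equivariant maps $\varphi$. We use the following standard facts ([BBD], [BL]).

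(a) If $\varphi$ is smooth and surjective with connected fibres of dimension $n$, then $\varphi^*[n]$ is fully faithful on perverse sheaves, and the constituents of $\varphi^*N$ are the $\varphi^*A[n]$ with $A\dashv N$. If $j$ is a locally closed embedding and $A\dashv N$, then $j_{!*}A\dashv j_!N$.

(b) Call such a $\varphi$ an *affine fibration* if its fibres are affine spaces. Then $\varphi_!\varphi^*N\cong N[-2n]$. If the cohomology sheaves of $N'$ are constant on each fibre, the adjunction map $N'\to\varphi^!\varphi_!N'=\varphi^*\varphi_!N'[2n]$ is an isomorphism, as one checks fibre by fibre.

(c) Let $H'\subset H$ be closed and connected, and let $Y$ be an $H'$-variety. Restriction to $Y$ identifies $H$-equivariant sheaves on $H\times_{H'}Y$ with $H'$-equivariant sheaves on $Y$. Up to a shift it does the same for perverse sheaves, and it matches the constituents of an equivariant complex with those of its restriction.

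(d) (Decomposition theorem.) A proper direct image of the intersection complex of a local system with finite monodromy is a direct sum of shifts of simple perverse sheaves.

**1.2.** Let $W$ be the Weyl group of $G$ and $I$ its set of simple reflections. Let $\mathcal P_J$ be the variety of parabolics of type $J\subset I$. Let $\delta$ be the automorphism of $(W,I)$ such that ${}^gP=gPg^{-1}$ has type $\delta(J)$ for $P\in\mathcal P_J$, $g\in G^1$.

The $G$-orbits on $\mathcal P_{J'}\times\mathcal P_J$ are indexed by the set ${}^{J'}W^J$ of shortest representatives of $W_{J'}\backslash W/W_J$. We write $O(J',J;z)$ for the orbit with index $z$, and $\mathrm{pos}(P',P)=z$ for its members. For such a pair put $K'=J'\cap zJz^{-1}$. The following is classical [C, §2.8].

(a) The groups $P'\cap P$ and $U_{P'}\cap U_P$ are smooth and connected, and the first contains a maximal torus. The group $(P')^P=(P'\cap P)U_{P'}$ is a parabolic of type $K'$ with unipotent radical $(P'\cap U_P)U_{P'}$, and $\mathrm{pos}((P')^P,P)=z$. If $J'=zJz^{-1}$, then $P',P$ have a common Levi subgroup $L$, and $P'\cap P=L\ltimes(U_{P'}\cap U_P)$.

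The pairs $((P')^P,P)$ and $(P',P)$ have the same stabilizer. Hence

(b) *the projection $O(K',J;z)\to O(J',J;z)$ is an isomorphism, with inverse $(P',P)\mapsto((P')^P,P)$.*

**1.3.** For $K\subset J\subset I$ put
$$Z_J=\{(P,gU_P);\ P\in\mathcal P_J,\ g\in G^1\},$$
$$Z_{K,J}=\{(Q,gU_P);\ Q\in\mathcal P_K,\ Q\subset P\in\mathcal P_J,\ g\in G^1\}.$$
The group $G$ acts on both by conjugation. Define $c:Z_{K,J}\to Z_K$ and $d:Z_{K,J}\to Z_J$ by
$$c(Q,gU_P)=(Q,gU_Q),\qquad d(Q,gU_P)=(P,gU_P).$$
Then $c$ is an affine fibration and $d$ is proper. Put
$$f^K_J=d_!c^*,\qquad e^J_K=c_!d^*,\qquad f_J=f^\emptyset_J.$$
Since $Z_{\emptyset,J}=Z_{\emptyset,K}\times_{Z_K}Z_{K,J}$, base change gives
$$f^K_Jf_K=f_J.\tag{a}$$

**1.4.** Let $\mathbf T=B/U_B$ be the abstract maximal torus ($B$ any Borel subgroup). A local system $\mathcal L$ of rank one on $\mathbf T$ is *Kummer* if $\mathcal L^{\otimes m}$ is trivial for some $m$ invertible in $\mathbf k$. Its inverse image under multiplication is then $\mathcal L\boxtimes\mathcal L$.

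The torus $\mathbf T$ acts on $Z_\emptyset$ by right multiplication on $gU_B$, commuting with $G$. Call a complex $M$ on $Z_\emptyset$ *monodromic* if it is $G$-equivariant and its inverse image under the action $Z_\emptyset\times\mathbf T\to Z_\emptyset$ is $M\boxtimes\mathcal L$ for some Kummer $\mathcal L$.

The $\mathbf T$-orbits are the fibres of the map $(B,gU_B)\mapsto(B,{}^gB)$. So the $G\times\mathbf T$-orbits are the sets $Z^x$ ($x\in W$) on which $\mathrm{pos}(B,{}^gB)=x$. Each has the form $G\times_{B\cap B'}E$, where $E$ is the $\mathbf T$-orbit over a pair $(B,B')$. A *standard sheaf* is the extension by zero of a $G$-equivariant local system on some $Z^x$ whose restriction to $E\cong\mathbf T$ is Kummer.

By 1.1(c), standard sheaves are monodromic and their local systems have finite order. Conversely, each cohomology sheaf of a monodromic complex restricts to a sum of copies of $\mathcal L$ on $E$. So, by 1.1(c) again, *a monodromic complex is filtered by standard sheaves.*

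Let $\mathcal C_J$ be the class of constituents of the complexes $f_J(M)$ with $M$ standard or, equivalently, monodromic. Put $\mathcal D_J=\langle\mathcal C_J\rangle$. Up to shift, the $f_J(M)$ with $M$ standard are the complexes $K^{\mathcal L}_x$ of [L1, 4.1], because the variety $Y_x$ used there is an affine fibration over $c^{-1}(Z^x)$. Thus $\mathcal C_J$ is the class of parabolic character sheaves as defined by [L1, 4.4(i)]. Its members are $G$-equivariant. For $J=I$ they are the *character sheaves* on $Z_I=G^1$.

**Lemma 1.5.** *Each $A\in\mathcal C_J$ is, up to shift, a direct summand of $f_J(M)$ for some monodromic $M$. Hence a triangulated functor that sends all such $f_J(M)$ into a category $\langle\mathcal C\rangle$ sends $\mathcal D_J$ into $\langle\mathcal C\rangle$.*

The intersection complex $\bar M$ attached to a standard sheaf $M$ is monodromic. The cone of $M\to\bar M$ is a monodromic complex supported on orbits of smaller dimension. By induction on the dimension, every standard sheaf is filtered by such intersection complexes. Thus $A\dashv d_!c^*\bar M$ for some $\bar M$. Since $c$ is smooth and $d$ is proper, 1.1(d) applies. □

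## 2. A Mackey formula

**Proposition 2.1.** *Let $K\subset J$ and let $M$ be monodromic. Then $e^J_Kf_J(M)$ is filtered by complexes $f_K(M_v)$, for $v\in W_J\cap{}^KW^\emptyset$, with each $M_v$ monodromic.*

Let $V=Z_{K,J}\times_{Z_J}Z_{\emptyset,J}$. It consists of the triples $(Q,B,gU_P)$ with $Q\in\mathcal P_K$ and $B\in\mathcal P_\emptyset$ both contained in $P\in\mathcal P_J$. By base change, $e^J_Kf_J(M)=b_!a^*M$, where
$$a(Q,B,gU_P)=(B,gU_B),\qquad b(Q,B,gU_P)=(Q,gU_Q).$$
Stratify $V$ by the subvarieties $V_v$ on which $\mathrm{pos}(Q,B)=v$. It is enough to compute the contribution of one $V_v$.

By 1.2(b), giving $(Q,B)$ in position $v$ is the same as giving a pair of Borels $(B_1,B)$ in position $v$, where $B_1=Q^B$. Put $R=U_{B_1}\cap U_B$. By 1.2(a) we have $R=Q\cap U_B$ and
$$U_{B_1}=U_QR.\tag{a}$$
Now $V_v$ is the variety of triples $(B_1,B,gU_P)$. Let $\tilde Y$ and $Y$ be the varieties of triples $(B_1,B,g(U_Q\cap R))$ and $(B_1,B,gR)$. Consider the diagram
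$$
\begin{array}{ccccccc}
V_v&\xrightarrow{\ \alpha\ }&\tilde Y&\longrightarrow&Y&\xrightarrow{\ p\ }&Z_\emptyset\\
&&\big\downarrow&&\ \ \big\downarrow{\scriptstyle p_1}&&\\
Z_K&\xleftarrow{\ d\ }&Z_{\emptyset,K}&\xrightarrow{\ c\ }&Z_\emptyset&&
\end{array}
$$
Here $p$ records $(B,gU_B)$, $p_1$ records $(B_1,gU_{B_1})$, and the left vertical map records $(B_1,gU_Q)$. The top row is $a|_{V_v}$, and the path from $V_v$ to $Z_K$ is $b|_{V_v}$.

The square is cartesian. Indeed, the map
$$U_{B_1}/(U_Q\cap R)\to U_{B_1}/U_Q\times U_{B_1}/R$$
is an isomorphism by (a), all these groups being products of root subgroups for a maximal torus of $B_1\cap B$. Moreover $\alpha$ is an affine fibration, with fibres $(U_Q\cap R)/U_P$. By 1.1(b) and base change, the contribution of $V_v$ is a shift of
$$d_!c^*p_{1!}p^*M=f_K(M_v),\qquad\text{where } M_v=p_{1!}p^*M.$$

It remains to see that $M_v$ is monodromic. The torus $(B_1\cap B)/R$ maps isomorphically onto both $B_1/U_{B_1}$ and $B/U_B$. Using the first isomorphism, let $\mathbf T$ act on $Y$ by right multiplication on $gR$. Both $p_1$ and $p$ commute with $G$. The map $p_1$ commutes with $\mathbf T$, and $p$ does so up to the automorphism of $\mathbf T$ defined by $v$. Automorphisms preserve the Kummer property, so base change shows that $M_v$ is monodromic. □

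**Corollary 2.2.** *For $K\subset J$ we have $f^K_J(\mathcal D_K)\subset\mathcal D_J$ and $e^J_K(\mathcal D_J)\subset\mathcal D_K$.*

By Lemma 1.5, this follows from 1.3(a) and Proposition 2.1. □

## 3. The pieces and the local definition

**3.1.** For $\xi=(P,gU_P)\in Z_J$ put $P'={}^gP$ and $\mathrm{pos}(\xi)=\mathrm{pos}(P',P)$. Fix $z\in{}^{\delta(J)}W^J$ and put
$$K=J\cap\delta^{-1}(zJz^{-1}),$$
$$Z_J(z)=\{\xi\in Z_J;\ \mathrm{pos}(\xi)=z\},\qquad Z_K^\dagger=\{\eta\in Z_K;\ \mathrm{pos}(\eta)\in zW_J\}.$$
For $\xi\in Z_J(z)$, the parabolic $P^1=g^{-1}(P')^Pg$ has type $K$ and satisfies $U_P\subset P^1\subset P$. So it depends only on $\xi$. Put $\vartheta(\xi)=(P^1,gU_{P^1})\in Z_K$.

**Lemma 3.2.** (a) *The map $d:Z_{K,J}\to Z_J$ restricts to an isomorphism $c^{-1}(Z_K^\dagger)\to Z_J(z)$, and $\vartheta=c\,d^{-1}$. In particular $\vartheta:Z_J(z)\to Z_K^\dagger$ is an affine fibration.*

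(b) *The fibre of this map through $(P,gU_P)$ is an orbit of the connected group $P'\cap U_P$, with connected stabilizers.*

To give a point $(Q,gU_P)$ of $Z_{K,J}$ over $(P,gU_P)$ is to give a parabolic $Q'={}^gQ\subset P'$ of type $\delta(K)$. Since $z^{-1}\delta(K)z\subset J$, we have $zW_J=W_{\delta(K)}zW_J$. So the point lies in $c^{-1}(Z_K^\dagger)$ exactly when $\mathrm{pos}(Q',P)=z$. Thus $d:c^{-1}(Z_K^\dagger)\to Z_J(z)$ is the base change of
$$O(\delta(K),J;z)\to O(\delta(J),J;z)$$
along $\xi\mapsto(P',P)$. By 1.2(b) it is an isomorphism, with inverse given by $Q'=(P')^P$. This gives (a).

By (a), the fibre in (b) consists of the points $(P,ugU_P)$ with $u\in U_{Q'}=(P'\cap U_P)U_{P'}$. Since $U_{P'}g=gU_P$, we may take $u\in P'\cap U_P$. For such $u$, the point $(P,ugU_P)$ is the conjugate of $(P,gU_P)$ by $u$. The stabilizer is $U_{P'}\cap U_P$, which is connected. □

**3.3.** Let $\mathcal T(J)$ be the set of sequences $\mathbf t=(J_n,w_n)_{n\ge0}$ such that $J_0=J$ and, for all $n$,
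$$w_n\in{}^{\delta(J_n)}W^{J_n},\qquad J_{n+1}=J_n\cap\delta^{-1}(w_nJ_nw_n^{-1}),\qquad w_{n+1}\in w_nW_{J_n}.$$
For $\xi\in Z_J$, define $J_n,w_n$ by $\vartheta^n(\xi)\in Z_{J_n}(w_n)$. By 3.2(a) this sequence lies in $\mathcal T(J)$. The *piece* ${}^{\mathbf t}Z_J$ is the set of $\xi$ with sequence $\mathbf t$. These are the pieces of [L1, 3.11]. Put $\mathbf t_1=(J_n,w_n)_{n\ge1}$. There are two cases.

(a) If $J_1=J$, then $\mathbf t$ is constant, $\vartheta$ is the identity on $Z_J(w_0)$, and ${}^{\mathbf t}Z_J=Z_J(w_0)$.

(b) If $K=J_1\ne J$, apply Lemma 3.2 with $z=w_0$. Then ${}^{\mathbf t_1}Z_K\subset Z_K^\dagger$, and ${}^{\mathbf t}Z_J$ is its inverse image in $Z_J(w_0)$. So $d$ maps $c^{-1}({}^{\mathbf t_1}Z_K)$ isomorphically onto ${}^{\mathbf t}Z_J$, and $\vartheta=cd^{-1}:{}^{\mathbf t}Z_J\to{}^{\mathbf t_1}Z_K$ is an affine fibration.

By induction on $|J|$, the pieces are finite in number, nonempty, locally closed and $G$-stable.

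**3.4.** Suppose that $\mathbf t$ is constant, so that $w_0Jw_0^{-1}=\delta(J)$. Fix $(P',P)\in O=O(\delta(J),J;w_0)$ and a common Levi subgroup $L$ of $P',P$. The set
$$C=\{g\in G^1;\ {}^gP=P',\ {}^gL=L\}$$
is a coset of $L$. Hence it is a component of the reductive group $N_{\hat G}(L)$, whose identity component is $L$. The map $g\mapsto(P,gU_P)$ identifies $C$ with the fibre of ${}^{\mathbf t}Z_J\to O$ over $(P',P)$. The group $U_{P'}\cap U_P$ acts trivially on this fibre. Thus
$${}^{\mathbf t}Z_J=G\times_{P'\cap P}C,$$
with $P'\cap P$ acting through its quotient $L$. By 1.1(c), each character sheaf $X$ on $C$ is, up to shift, the restriction of a unique $G$-equivariant simple perverse sheaf $\tilde X$ on ${}^{\mathbf t}Z_J$. Let $\mathcal C'_{\mathbf t}$ be the class of these $\tilde X$.

For nonconstant $\mathbf t$, let $\mathcal C'_{\mathbf t}$ consist of the inverse images under $\vartheta$ of the members of $\mathcal C'_{\mathbf t_1}$, shifted to be perverse. In all cases put $\mathcal D_{\mathbf t}=\langle\mathcal C'_{\mathbf t}\rangle$. For $\tilde X\in\mathcal C'_{\mathbf t}$, let $\hat X$ be its intermediate extension to $Z_J$. Let $\mathcal C'_J$ be the class of all $\hat X$, for all $\mathbf t\in\mathcal T(J)$. This is the local definition [L1, 4.6].

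## 4. Comparison of the two definitions

**Theorem 4.1.** *Let $J\subset I$ and $\mathbf t\in\mathcal T(J)$, and let $j:{}^{\mathbf t}Z_J\to Z_J$ be the inclusion. Then*

(a) $j^*(\mathcal D_J)\subset\mathcal D_{\mathbf t}$;

(b) $j_!(\mathcal D_{\mathbf t})\subset\mathcal D_J$;

(c) $\mathcal C_J=\mathcal C'_J$.

We prove (a) and (b) by induction on $|J|$. Constant sequences, which are the only ones when $J=\emptyset$, are treated directly in 4.2. The inductive step is 4.3, and (c) is deduced in 4.4.

**4.2.** Let $\mathbf t$ be constant, and use the notation of 3.4. The three varieties in
$$Z_\emptyset\xleftarrow{\ c\ }Z_{\emptyset,J}\xrightarrow{\ d\ }Z_J$$
map compatibly to $\mathcal P_{\delta(J)}\times\mathcal P_J$, by taking the parabolics that contain ${}^gB$ and $B$. The inverse image of $O$ in $Z_J$ is ${}^{\mathbf t}Z_J$. Let $\Omega$ be its inverse image in $Z_\emptyset$, a union of $G\times\mathbf T$-orbits. For monodromic $M$, the extension by zero $M_\Omega$ of $M|_\Omega$ is monodromic, and base change gives
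$$j_!j^*f_J(M)=f_J(M_\Omega).\tag{a}$$
By Lemma 1.5, $j_!j^*$ therefore preserves $\mathcal D_J$.

Write $Z^C_\emptyset$ and $f^C$ for the analogues of $Z_\emptyset$ and $f_I$ with $(L,C)$ in place of $(G,G^1)$. The Borels of $P$ are the groups $\beta U_P$, with $\beta$ a Borel of $L$. Hence the fibre of the diagram above over $(P',P)$ is the diagram defining $f^C$. It follows that $\Omega=G\times_{P'\cap P}Z_\emptyset^C$, with $P'\cap P$ acting through $L$ and compatibly with $\mathbf T$, and that
$$f_J(M)|_C=f^C(M|_{Z^C_\emptyset}).\tag{b}$$
If $M$ is monodromic, so is $M|_{Z_\emptyset^C}$. By (b) and 1.1(c), the constituents of $j^*f_J(M)$ lie in $\mathcal C'_{\mathbf t}$. Lemma 1.5 now gives 4.1(a).

Next let $X$ be a character sheaf on $C$, say $X\dashv f^C(M_0)$ with $M_0$ standard. By 1.1(c), $M_0$ is the restriction of a standard sheaf $M$ on $Z_\emptyset$ with $M=M_\Omega$. By (b), $\tilde X\dashv j^*f_J(M)$. By (a) and 1.1(a), $\hat X\dashv f_J(M)$, so $\hat X\in\mathcal C_J$. Hence $j_!\tilde X=j_!j^*\hat X\in\mathcal D_J$, which gives 4.1(b).

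**4.3.** Let $\mathbf t$ be nonconstant. Put $K=J_1$ and let $j_1:{}^{\mathbf t_1}Z_K\to Z_K$ be the inclusion. By 3.3(b) and base change,
$$j_1^*\,e^J_K=\vartheta_!\,j^*,\qquad f^K_J\,j_{1!}=j_!\,\vartheta^*.$$

Let $A\in\mathcal C_J$. Since $A$ is equivariant, the cohomology sheaves of $j^*A$ are constant on the fibres of $\vartheta$, by 3.2(b) and 1.1(c). So by 1.1(b), $j^*A$ is a shift of
$$\vartheta^*\vartheta_!\,j^*A=\vartheta^*j_1^*\,e^J_K(A).$$
Here $e^J_K(A)\in\mathcal D_K$ by Corollary 2.2, so $j_1^*e^J_K(A)\in\mathcal D_{\mathbf t_1}$ by induction. Thus $j^*A\in\mathcal D_{\mathbf t}$, which gives 4.1(a).

For $N\in\mathcal C'_{\mathbf t_1}$, induction and Corollary 2.2 give
$$j_!\vartheta^*N=f^K_J(j_{1!}N)\in f^K_J(\mathcal D_K)\subset\mathcal D_J.$$
The complexes $\vartheta^*N$ generate $\mathcal D_{\mathbf t}$, so 4.1(b) follows.

**4.4.** Let $A\in\mathcal C_J$. Exactly one piece ${}^{\mathbf t}Z_J$ meets the irreducible variety $\operatorname{supp}A$ in a dense open subset. For this piece, $j^*A$ is a simple perverse sheaf and $A=j_{!*}j^*A$. By 4.1(a), $j^*A\in\mathcal C'_{\mathbf t}$, so $A\in\mathcal C'_J$.

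Conversely, if $\tilde X\in\mathcal C'_{\mathbf t}$, then $\hat X\dashv j_!\tilde X$, and $j_!\tilde X\in\mathcal D_J$ by 4.1(b). So $\hat X\in\mathcal C_J$. This gives 4.1(c), and shows that $(\mathbf t,\tilde X)\mapsto\hat X$ is a bijection on isomorphism classes. □

## 5. Characteristic functions

**5.1.** Suppose that $\mathbf k=\bar{\mathbf F}_q$ and that $\hat G$ has a Frobenius map $F$ with $F(G^1)=G^1$ and $F(J)=J$. A complex $N$ with an isomorphism $F^*N\cong N$ has a characteristic function $\chi_N$ on rational points. For simple $N$ it is unique up to a nonzero scalar. In general it is a linear combination of the characteristic functions of the $F$-stable constituents of $N$.

As in [L1, 7.5], the basis theorem is deduced from its case $J=I$. That is, we assume the following for the components $C$ that arise in 3.4.

($*$) *If $L$ and $C$ are $F$-stable, the characteristic functions of the $F$-stable character sheaves on $C$ form a basis of the $L^F$-invariant functions on $C^F$.*

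**Corollary 5.2.** *Under* ($*$), *the functions $\chi_A$, for the $F$-stable $A\in\mathcal C_J$ up to isomorphism, form a basis of the $G^F$-invariant functions on $Z_J^F$.*

The map $F$ permutes the pieces and commutes with $\vartheta$. Let $\mathbf t$ be $F$-stable. By 3.2(b) and Lang's theorem, $\vartheta$ induces a bijection on $G^F$-orbits of rational points. If $\mathbf t$ is constant, Lang's theorem lets us take $P,P',L$ to be $F$-stable, and it identifies the $G^F$-orbits on $({}^{\mathbf t}Z_J)^F$ with the $L^F$-orbits on $C^F$. So by ($*$), the functions $\chi_{\tilde X}$ extended by zero, for all $F$-stable pairs $(\mathbf t,\tilde X)$, form a basis of the invariant functions on $Z_J^F$.

By 4.4, the $F$-stable members of $\mathcal C_J$ are the corresponding $\hat X$. The part of $\operatorname{supp}\hat X$ outside ${}^{\mathbf t}Z_J$ has dimension less than $\dim\operatorname{supp}\tilde X$. So by 4.1(a), with compatible normalizations, $\chi_{\hat X}-\chi_{\tilde X}$ is a combination of basis functions attached to sheaves with supports of smaller dimension. The transition matrix is therefore unitriangular. □
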